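# Sharp bounds on the tail move diameter of rooted phylogenetic network space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tail moves and rSPR moves are used to search the space of rooted binary phylogenetic networks with $n$ leaves and $k$ reticulations. Janssen, Jones, Erdős, van Iersel and Scornavacca bounded the diameter of this space by $3(n+2k)$ for tail moves and by $2n+3k$ for rSPR moves. We show that, for all $n\ge3$ and $k\ge 0$, the tail move diameter is
$$n+2k+6-\Theta\Big(\frac{n}{k+\sqrt n}+\max\{0,2k-n\}\Big).$$
In particular, it is asymptotic to $n+2k$ exactly when $k\le(1/2+o(1))n$, and it is determined up to an additive constant when $k/n\le1/2$ is bounded away from zero. We also show that the rSPR diameter lies between $n+k-O(\sqrt{n+k})$ and $n+\lceil3k/2\rceil+3$.

## 1 Introduction

Phylogenetic networks describe evolutionary histories that include hybridization or gene transfer. They are often inferred by local search or by Markov chain methods, which pass from one network to another by rearrangement moves (see, e.g., van Iersel et al. 2026). The diameter of the search space measures how many moves such a method may need.

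For rooted trees on $n$ leaves, the rSPR diameter is $n-\Theta(\sqrt n)$ (Ding et al. 2011; Atkins and McDiarmid 2015). Gambette et al. (2017) extended rSPR moves to networks by allowing either end of an edge to move. Bordewich et al. (2017) introduced the related SNPR moves, for which parallel edges are permitted and the number $k$ of reticulations may change. Janssen et al. (2018) proved that moving tails is enough to connect the networks with given $n\ge3$ and $k$, and obtained the earlier bounds in Table 1. Janssen (2021) gave a linear upper bound for head moves. We know of no published improvement of the leading terms in the table.

In this paper, we find the tail move diameter up to a constant factor in its deviation from $n+2k+6$. Throughout, we write
$$D=\frac{n}{k+\sqrt n},\qquad \delta=\max\{0,\,2k-n\},$$
and all implied constants are absolute.

| Move | Earlier lower bound | Earlier upper bound | New lower bound | New upper bound |
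|---|---|---|---|---|
| Tail | $n-\Theta(\sqrt n)$ | $3n+6k$ | $n+2k-O(D+\delta)$ | $n+2k+6-\Omega(D+\delta)$ |
| rSPR | $n-\Theta(\sqrt n)$ | $2n+3k-1$ | $n+k-O(\sqrt{n+k})$ | $n+\lceil 3k/2\rceil+3$ |
| SPR (unrooted) | | $n+\frac83k$ | | $n+\frac{13}6k+3$ |

*Table 1. Diameter bounds. The earlier bounds are from Janssen et al. (2018).*

The tail move result (Theorem 4.3) extends the estimate $n-\Theta(\sqrt n)$ from trees to every tier. The deviation changes order at $k\approx\sqrt n$ and again at $k=n/2$. For $k>n/2$ it does not determine the leading constant, and neither does our rSPR result (Theorem 4.8).

Several ideas come from earlier work. Matching two networks from the bottom up, and breaking triangles by moving an edge to the root, follow Janssen et al. (2018). Cutting a network into tree components is standard (Gunawan et al. 2017). Our lower bounds use agreement forests (Bordewich and Semple 2005). The grid construction and the partition of trees into pieces adapt Ding et al. (2011) and Atkins and McDiarmid (2015). The frames in Section 4.2 are an ordered version of the agreement graphs of Klawitter (2019).

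## 2 Definitions and properties

### 2.1 Phylogenetic networks

A *network* on a set $X$ of taxa is a directed acyclic graph without parallel edges. It has one *root* (indegree 0, outdegree 1), and its *leaves* (indegree 1, outdegree 0) are identified with $X$. Every other node is a *tree node* (indegree 1, outdegree 2) or a *reticulation* (indegree 2, outdegree 1). The *$k$-th tier* consists of the networks on $X$ with $k$ reticulations.

A *triangle* $(a,b,c)$ consists of edges $(a,b)$, $(b,c)$ and $(a,c)$. Its *top*, *middle* and *bottom* are $a$, $b$ and $c$. We abbreviate lowest common ancestor to LCA.

### 2.2 Rearrangement moves

A *tail move* *prunes* an edge $(u,v)$ from the tree node $u$, suppresses $u$, and *regrafts* the edge at a new node subdividing another edge. A *head move* does the same at a reticulation $v$. An *rSPR move* is a move of either kind. A move is allowed only if its result is a network, and all moves are reversible. For a class $\mathcal M$ of moves, $d_{\mathcal M}$ is the induced distance, and $\Delta^{\mathcal M}_k(n)$ is the diameter of the $k$-th tier on $n$ taxa.

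### 2.3 Properties of tail moves

Give the root the number 0 and the reticulations the numbers $1,\dots,k$. Split each reticulation $j$ into three nodes: two leaves $j^+,j^-$ that end its incoming edges, and a root that starts its outgoing edge. We call $j^+$ and $j^-$ the *slots* of $j$. They are *twins*, and $\bar u$ denotes the twin of a slot $u$.

The network becomes a forest $F$ of binary trees $T(0),\dots,T(k)$, each with a root edge. Its leaves are the taxa and the slots, together called *ports*. The set $P$ of ports has size $n+2k$. A tail move prunes and regrafts an edge of $F$, possibly into another tree.

For $A\subseteq P$, the restriction $F|A$ keeps the roots and the paths leading to $A$, and suppresses the other nodes with one child. Its trees may be empty. A *cherry* is a pair of sibling ports. A forest is *ordered* if the slots of each $j$ lie in trees of index less than $j$.

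**Observation 2.1.** An ordered forest comes from a network if and only if it has no empty tree and no cherry of twins.

A reticulation $j$ is a *successor* of $i$ if $T(i)$ contains a slot of $j$. A reticulation without successors is a *sink*. Let $m(N)$ be the number of reticulations of $N$ that are not sinks.

**Definition 2.2.** An *alignment* of networks $N,N'$ in the same tier numbers their reticulations and names their slots so that both forests $F,F'$ are ordered. A *knot* is a cyclic sequence of $\ell\ge2$ distinct indices $c_1,\dots,c_\ell$ such that, for each $i$, the trees $T(c_i)$ and $T'(c_{i+1})$ consist of the same single port.

Different knots are disjoint. No knot contains 0, since $T(0)$ contains both slots of reticulation 1.

It will help to have a spare taxon. Write $N^+$ for the network obtained by attaching an additional taxon $z$ to the root edge of $N$.

**Lemma 2.3.** Let $M,M'$ be networks in the same tier on $X$, with $|X|\ge3$. There are $z\in X$ and networks $N,N'$ on $X\setminus\{z\}$ such that at most five tail moves in total turn $M$ into $N^+$ and $M'$ into $N'^+$.

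*Proof.* Call a taxon *free* if its parent is a tree node that is not the middle of a triangle. A free taxon can be moved to any edge. We claim that every network has a free taxon after at most one move.

Suppose that no taxon is free. If some taxon hangs from the middle of a triangle $(a,b,c)$ and $a$ is not the child of the root, then moving the tail of $(a,c)$ to the root edge frees it. Otherwise, all taxa but at most one have reticulation parents. Let $x,y$ be two of these. An LCA of $x$ and $y$ is a tree node, and one of its outgoing edges can be pruned without creating parallel edges. This edge does not lead to both taxa; say that it does not lead to $x$. Regrafting it on the pendant edge of $x$ frees $x$.

Now free a taxon $z$ in $M'$ and move it to the root edge. In $M$, free a taxon $x$. If $x\neq z$, move $x$ to the pendant edge of $z$, which frees $z$. Then move $z$ to the root edge. ∎

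## 3 Moving each port at most once

Given an alignment, we would like to move each port directly to its destination. No directed cycle can arise, because all the intermediate forests are ordered. The main lemma of this section finds an order of moves that also avoids empty trees and parallel edges. We write $A+u$ for $A\cup\{u\}$.

**Lemma 3.1.** Let $F,F'$ be an alignment of $N,N'$ with $\kappa$ knots. Suppose that $F|A=F'|A$ and that this forest has no cherry of twins. Then
$$d_{\rm Tail}(N^+,N'^+)\le |P|-|A|+\kappa+1 .$$

*Proof.* **Enlarging $A$.** Suppose that $T(c)$ has no port of $A$ but contains a slot $u$, while $T'(c)$ contains $\bar u$. Neither slot is in $A$. Exchange their names in $F'$ and add $u$ to $A$. This creates at most one knot, so the claimed bound does not increase. We may therefore assume that there is no such $c$.

Let $B$ be the set of slots $u\notin A$ such that $\bar u\in A$ and $\{u,\bar u\}$ is a cherry of both $F|(A+u)$ and $F'|(A+u)$. Call these pairs *permanent*, and put $A^*=A\cup B$. Then $F|A^*=F'|A^*$, and its cherries of twins are the permanent pairs.

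A *cell* is either a permanent pair or an index $c$ whose trees have no port of $A$. The *old occupants* of a permanent pair are the other ports below its LCA in $F$. The old occupants of an index $c$ are the ports of $T(c)$. *New occupants* are defined in the same way in $F'$. Every cell has occupants of both kinds. A port is an old occupant of at most one cell, and a new occupant of at most one cell.

**Intermediate forests.** Let $S\subseteq P\setminus A^*$ be the set of ports moved so far. Both $F|(P\setminus S)$ and $F'|(A^*\cup S)$ arise from $F|A^*$ by adding subtrees, which we call old and new respectively. Define $F_S$ by adding all of them. On each edge, the old subtrees hang above the new ones. In a tree without ports of $A^*$, the old and new subtrees become siblings if both are present. Then $F_S$ is ordered, $F_\emptyset=F$ and $F_{P\setminus A^*}=F'$. Moreover, $F_{S+p}$ arises from $F_S$ by pruning and regrafting $p$.

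Call $S$ *clean* if all cherries of twins in $F|(P\setminus S)$ and in $F'|(A^*\cup S)$ are permanent. A cell is *secure* if a new occupant is in $S$. It is *vacant* if it is not secure and all its old occupants are in $S$.

If $S$ is clean and no cell is vacant, then $F_S$ is a network. Indeed, an empty tree or a permanent cherry is a vacant cell. Any other cherry of twins would consist of an old and a new subtree forming a whole tree, which we have excluded. If exactly one cell is vacant, we obtain a network by placing $z$ in that cell, that is, in the empty tree or on a pendant edge of the permanent pair. In all moves of ports, $z$ is simply carried along.

**One step.** Let $S$ be clean. Call $p\notin A^*\cup S$ *insertable* if all cherries of twins in $F'|(A^*\cup S+p)$ are permanent.

Suppose that $p$ is insertable but $S+p$ is not clean. Then $F|(P\setminus S)$ has a pendant subtree on three ports $p,u,\bar u$, in which $p$ separates the twins and $u\notin A^*$. We claim that $S+u$ is clean. Deleting $u$ can create only the cherry $\{p,\bar u\}$. If inserting $u$ created the cherry $\{u,\bar u\}$, then $\bar u\in A$ and hence $u\in B$, a contradiction.

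After $u$ has moved, deleting $p$ creates no cherry of twins. Also, $p,u,\bar u$ are old occupants of the same cell, or of none.

**Securing the cells.** For each cell $Z$, choose a new occupant $p(Z)$. Say that $Z$ *depends on* the cell of which $p(Z)$ is an old occupant, if there is one. Make the choices so that the number of dependency cycles is minimal.

If $Z$ is not secure, then $p(Z)$ is insertable: it would be alone in its tree, or form a cherry with a port of a permanent pair. To *secure* $Z$, we move $p(Z)$, preceded by the port $u$ above if necessary. We omit $p(Z)$ if moving $u$ has already secured $Z$. Only the cell $Y$ on which $Z$ depends loses old occupants. It does not become vacant if it is secure, if $Y=Z$, or if it has two unmoved old occupants.

Treat the cycles first, one at a time. When we reach a cycle, none of its cells has lost an old occupant. Write it as $Z_1,\dots,Z_\ell$, with $Z_{i+1}$ depending on $Z_i$, and let $Z_1$ have two old occupants if any of its cells does. Secure $Z_2,\dots,Z_\ell,Z_1$ in this order, skipping cells that are already secure.

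Only $Z_1$ can become vacant, and only if $\ell\ge2$ and every $Z_i$ has a single old occupant. Call such a cycle *tight*. Before treating a tight cycle, spend one move to put $z$ in $Z_1$. After the cycles, secure each remaining cell after the cell on which it depends.

Every cell of a tight cycle has a single new occupant. Otherwise, choosing another one would destroy the cycle. It would create no new cycle, since all old occupants of these cells were chosen by cells of the cycle. A tight cycle is thus a knot or contains a permanent pair, so there are at most $\kappa+|B|$ of them.

**The remaining ports.** No cell can now become vacant. As long as some port $p\notin A^*\cup S$ remains, there is an insertable port. Indeed, suppose that $p$ is not insertable. Some third port $q$ lies below the LCA of $p$ and $\bar p$ in $F'$, and $q\notin A^*\cup S$. Inserting $q$ creates the cherry $\{q,\bar p\}$, so $q$ is insertable. Hence we can always enlarge $S$ and keep it clean.

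Finally, return $z$ to the root edge. We have used at most $(|P|-|A|-|B|)+(\kappa+|B|)+1$ moves. ∎

Next we show that knots can be avoided, while at the same time many ports need no move.

**Lemma 3.2.** Any two networks $N,N'$ in the same tier have an alignment without knots in which $T(c)$ and $T'(c)$ share a port for at least $\min\{m(N),m(N')\}/9$ indices $c$.

*Proof.* We assign the numbers $k,k-1,\dots,1$ in turn. Let $H,H'$ be the successor digraphs on the reticulations that are still unnumbered. Each step deletes a sink from each digraph, gives both the next number, and names their slots. One rule always takes priority:

> If a taxon or an already named slot is the only port in the tree of some $r\in H$ and in the tree of some $r'\in H'$, take $r$ and $r'$.

This rule prevents knots. Suppose that $c_i$ is the largest index of a knot. When $c_i$ was assigned, the port of $T(c_i)$ was named and $c_{i+1}$ was unassigned, so the rule applied. Then $T(c_i)$ and $T'(c_i)$ consist of the same port, which is impossible in a knot.

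Call a sink of $H$ *spare* if it is not the only successor of any vertex. Let $g(H)$ count the vertices that are not spare sinks. Initially $g(H)\ge m(N)$, and $g(H)>0$ exactly when $H$ has an edge. Deleting a spare sink does not decrease $g$. Deleting any sink decreases it by at most 3, since indegrees are at most 2.

While both digraphs have edges, we work in rounds. In $H$, choose a non-sink $u$ whose successors are all sinks, with the smallest possible number $j$ of successors. Choose $u'$ and $j'$ likewise in $H'$. By symmetry, assume $j\le j'$. The round has $j'+1$ steps.

- In $H'$, delete the successors of $u'$, and then $u'$.
- In $H$, delete the successors of $u$ and *mark* $u$. In each of the next $j'-j$ steps, delete an unmarked sink, a spare one if possible. If the marked vertex is the only sink, delete it instead and mark a vertex that thereby becomes a sink. In the last step, delete the marked vertex.

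The marked vertex always has a successor that was numbered together with a successor of $u'$. We name the slots of that pair so that the trees of the marked vertex and of $u'$ share one. If the priority rule applies during a round, we follow it and end the round. In either case, the round yields an index with a shared port.

Let $g,g'$ be the values at the start of a round. By minimality of $j$, all successors of $u$ but the last are spare when deleted, and likewise for $u'$. Thus $g(H')\ge g'-3$ before the last step of the round, and $g(H)\ge g-3$ when $u$ is marked. If one of the $j'-j$ middle steps decreases $g(H)$, then $H$ had at most one spare sink. After that step we therefore have
$$g(H)\ge|H|-3\ge g(H')-3\ge g'-6.$$
The last step costs at most 3 more. So a round decreases $\min\{g(H),g(H')\}$ by at most 9, which gives the required number of rounds. Finish the numbering arbitrarily, subject to the priority rule. ∎

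Further savings come from moving two ports at once.

**Definition 3.3.** A family $\Pi$ of disjoint pairs of ports, none of them a pair of twins, is *detachable* in $F$ if there are edges $e_\pi$ $(\pi\in\Pi)$ with the following properties. Their tails are distinct tree nodes. Pruning all of them gives a forest without cherries of twins, in which each $\pi$ lies in the tree with root edge $e_\pi$.

The paths joining the pairs are then node-disjoint. A subfamily is again detachable, since a cherry of twins would survive the remaining prunings.

**Lemma 3.4.** Let $F,F'$ be an alignment, let $\Pi$ be detachable in both forests, and put $A=\bigcup\Pi$. Suppose that each pair lies in a tree of $F'$ whose index is at most that of its tree in $F$. Then $|\Pi|$ tail moves turn $F$ into an ordered forest $F^*$ with $F^*|A=F'|A$, and the cherries of $F'|A$ are the pairs. A port stays in its original tree if it is below no $e_\pi$ in $F$, or if it is alone in its tree of $F^*$.

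*Proof.* Process the pairs from the top down according to their LCAs in $F'$. Because the paths are disjoint, each pair $\pi$ is a cherry in the restriction of $F'$ to $\pi$ and the earlier pairs.

Prune $e_\pi$ and regraft it so that the restrictions to the processed pairs agree. For this we use an edge above an earlier pair, or a root edge. By induction, no processed pair lies below an unprocessed edge $e_{\pi'}$. So the pruned subtree contains no earlier pair and the regrafting is possible.

All ports of the pruned subtree come from the original tree of $\pi$, and their tree index does not increase. Hence the forest stays ordered. No tree becomes empty. A cherry of twins would also occur in the fully pruned forest of Definition 3.3, so there is none. Finally, a moved port ends in a tree that contains a pair. ∎

**Lemma 3.5.** Let $Q$ be a set of slots, no two of them twins, lying in $h$ trees of the forest of a network. Then $Q$ contains a detachable family of at least $(|Q|-2h)/3$ pairs.

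*Proof.* Suppose that one of these trees still contains three slots of $Q$. Let $v$ be a lowest node in it with two slots of $Q$ below it, and let $w$ be the parent of $v$. These two slots form the next pair.

Prune $(w,v)$, unless this creates a cherry of twins. In that case, the other child of $w$ is a slot whose twin is the sibling of $w$, and we prune the edge entering $w$ instead. Either way, no cherry of twins arises and the tree loses at most three slots of $Q$. Repeat. ∎

## 4 Distances and diameter bounds

### 4.1 The diameter of tail moves

**Proposition 4.1.** Let $N,N'$ be networks in the $k$-th tier on $n\ge2$ taxa, and put $\gamma=n+2k+1-d_{\rm Tail}(N^+,N'^+)$. Then $\gamma\ge0$ and $D+\delta=O(\gamma+1)$.

*Proof.* Suppose that $t$ preliminary moves lead to an alignment with $\kappa$ knots and a set $A$ as in Lemma 3.1. Then
$$\gamma\ge|A|-t-\kappa. \tag{1}$$
Assume that $\mu:=m(N')\le m(N)$. Lemma 3.2, with one shared port per index in $A$, gives $\gamma\ge\mu/9\ge0$.

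From now on, fix an ordered forest $F$ for $N$. In $N'$, give the non-sinks the numbers $1,\dots,\mu$ in a topological order. We remain free to number the sinks of $N'$ and to name the slots. All slots of $F'$ lie in trees of index at most $\mu$.

Form the bipartite multigraph whose vertices are the trees of $N$ and those of $N'$, with one edge for each taxon. Let $\nu$ be its matching number. By König's theorem, there are $\nu$ trees, called *hubs*, that together contain all taxa.

At most $\mu$ knots contain an index $\le\mu$. The ports of all the other knots are taxa, and they form a matching. Hence
$$\kappa\le\mu+\nu. \tag{2}$$
This remains true after preliminary moves, provided that each port outside $A$ that is alone in its tree is still in its original tree.

Suppose that $s$ pairs are detachable in both forests. At least half of them satisfy the index condition of Lemma 3.4, after exchanging the roles of the forests if necessary. By (1) and (2),
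$$\gamma\ge s/2-\mu-\nu. \tag{3}$$
We now bound five quantities in turn.

**1. The matching number $\nu$.** A maximum matching includes every taxon that is alone in its tree in both networks. Discard from it the at most $2\mu+2$ taxa that lie in a tree of index $\le\mu$ in either network. Let $A$ be the rest, and number the sinks of $N'$ so that each taxon of $A$ has the same tree index in both forests. Every knot now contains an index $\le\mu$. Thus $\gamma\ge\nu-3\mu-2$, and $\nu=O(\gamma+1)$.

**2. Pairs of slots.** Let $\sigma$ be the largest size of a detachable family in $F$ consisting of slots of pairwise different reticulations. Lemma 3.5 shows that
$$\text{any $h$ trees of $F$ contain at most $6\sigma+4h$ slots.} \tag{4}$$
Apply Lemma 3.5 also to $N'$, taking one slot of each sink. This gives a detachable family $\Pi'$ of at least $(k-3\mu-2)/3$ pairs.

At least $\sigma-\mu$ pairs of a largest family in $F$ involve only reticulations numbered above $\mu$. By numbering sinks and naming slots, we can identify $\min\{\sigma-\mu,|\Pi'|\}$ of them with pairs of $\Pi'$. Since $k\ge2\sigma$, inequality (3) gives $\sigma=O(\gamma+1)$.

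**3. Trees with several successors.** Let $b$ be the number of trees of $F$ containing slots of two different reticulations. For each such tree $T(c)$ with $c>\mu$, form a triple consisting of $c$ and two of its successors. A reticulation belongs to at most three triples, so there are at least $(b-\mu-1)/7$ disjoint triples.

At least $k-\mu-\nu$ sinks of $N'$ have a tree that is not a hub. Each of these trees contains a taxon, which must lie in a hub of $N$.

Reserve one port in each hub of $N$. For each pair of twins within such a hub, also reserve a third port below their LCA. By (4), at most $3\sigma+3\nu$ ports are reserved. Unreserved taxa can be pruned from the hubs without creating an empty tree or a cherry of twins. At least $k-\mu-3\sigma-4\nu$ sinks of $N'$ have such a taxon in their tree.

Let $s$ be the minimum of the number of disjoint triples and $\lfloor(k-3\mu-3\sigma-4\nu-2)/3\rfloor$. If $s>0$, choose $s$ disjoint triples, $s$ pairs of $\Pi'$, and $s$ further sinks with such a taxon. For each chosen triple $(c,i,j)$, give one of the further sinks the number $c$, and call its taxon $x_c$. Also identify one pair of $\Pi'$ with slots of $i$ and $j$ lying in $T(c)$.

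In $F$, move each $x_c$ to the root edge of $T(c)$. The $s$ pairs are now detachable, using the edges that enter the siblings of the taxa $x_c$. Apply Lemma 3.4. After $2s$ moves in total, the forests agree on the pairs and the taxa $x_c$, which are $3s$ ports.

By (1) and (2), $s\le\gamma+\mu+\nu$. So $b$ or $k$ is $O(\gamma+1)$. Since $b\le k+1$, we conclude that $b=O(\gamma+1)$.

**4. The quantity $\delta$.** By (4), the hubs of $N$ and the $b$ trees of step 3 contain at most $6\sigma+4\nu+4b$ slots. Every other tree of $F$ contains at most one slot, or else exactly two slots, which are twins, and at least one taxon. By step 3, at most $n-k+\mu+\nu$ taxa lie outside the hubs of $N$. Counting slots gives
$$2k\le(6\sigma+4\nu+4b)+(k+1)+(n-k+\mu+\nu).$$
Hence $\delta=O(\gamma+1)$.

**5. The quantity $D$.** Put $s=\lfloor D/2000\rfloor$. By step 1, we may assume $s>\nu$. The hubs of one of the networks contain a set $Y$ of at least $n/2$ taxa.

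Suppose that $Y$ lies in $h$ trees, and let $a\ge2$. Repeatedly cut off a lowest subtree containing at least $a$ taxa of $Y$. This produces node-disjoint connected *pieces*, each with between $a$ and $2a-2$ taxa of $Y$, and misses at most $(a-1)h$ of these taxa.

In the first network, take $a=\lceil|Y|/(8s)\rceil$. There are at most $8s$ pieces, they miss at most $|Y|/8$ taxa of $Y$, and any $s$ of them contain at most $|Y|/4$. In the other network, take $a=100s$. There are at most $|Y|/(100s)$ pieces. The missed taxa together with the taxa in any $s$ pieces number at most
$$100s(k+1)+200s^2\le n/16\le|Y|/8 .$$

Thus, if fewer than $s$ pieces of each network have been used, at least $|Y|/2$ taxa lie in unused pieces of both. There are at most $0.08|Y|$ pairs of pieces, so two unused pieces, one from each network, share five taxa. We can therefore choose $s$ such quintuples, using no piece twice.

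In each network, the LCA $w$ of a quintuple splits it into two sides. Two of the five taxa are on the same side in both networks, and we take them as a pair. In each forest, prune the edge from $w$ towards this pair. A taxon of the quintuple remains below $w$ on the other side, so suppressing $w$ cannot create a cherry of twins. The $s$ pairs are thus detachable in both forests, and (3) gives $D=O(\gamma+1)$. ∎

**Proposition 4.2.** If $n\geq 2$ and $0\le k<n$, then $\Delta^{\rm Tail}_k(n)\ge n+2k-4D-\delta/2-9$.

*Proof.* Consider $d$ tail moves from $N$ to $N'$. Reticulations and slots keep their identities throughout. Call the roots and ports of the forests *terminals*. They can be partitioned into at most $k+1+d$ *blocks* that span node-disjoint subtrees in each forest, with the same rooted shape in both. To see this, start with the $k+1$ trees of $F$, and at each move split the block, if any, whose subtree uses the pruned edge. Therefore
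$$d\ge n+2k-\sum_B(|B|-1), \tag{5}$$
where the sum is over the blocks. We construct networks for which this sum is small, however their reticulations and slots are identified.

Let $t\le\min\{k,n-k\}$ be the largest integer with the parity of $k$. Put $g=(k-t)/2\le(\delta+1)/2$, and set aside taxa $y_1,\dots,y_t$. Write the other $n_0=n-t\ge k$ taxa, row by row, in a grid with $q=\max\{k,\lceil\sqrt{n_0}\rceil\}$ columns and $p=\lceil n_0/q\rceil$ rows.

Define $N$ as follows, using parentheses for trees.

- For $1\le i\le t$, let $T(i-1)=((i^+,y_i),i^-)$.
- For $i=t+1,t+3,\dots,k-1$, let $T(i-1)=((i^+,(i+1)^+),i^-)$, and let $T(i)$ have the single port $(i+1)^-$.
- Let $T(k)$ contain the grid, with each row as a pendant subtree.

In $N'$, each of $T'(1),\dots,T'(k-1)$ consists of one column, and $T'(k)$ contains the remaining columns as pendant subtrees. If $k\ge1$, let $T'(0)=((Y,L),R)$. Here $Y$, $L$ and $R$ are trees on the $y_i$, on the slots $j^+$ and on the slots $j^-$, and $Y$ is omitted if $t=0$. Both are networks by Observation 2.1.

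Consider a block outside $T(k)$ with at least two terminals. It has at most four terminals, and in $N'$ it lies in $T'(0)$. The subtrees of at most two such blocks meet the two top tree nodes of $T'(0)$. Any other such block lies within $L$ or within $R$, so it consists of slots of two different reticulations that share a tree in $N$, and it does not contain a pair of twins. It is therefore a pair from one of the $g$ trees with three slots, and each such tree supplies at most one pair. These blocks contribute at most $g+6$ to the sum in (5).

Now consider a block in $T(k)$. It cannot contain distinct taxa $x,x',x''$ with $x,x'$ in one row and $x,x''$ in one column, since the two shapes would differ. So its taxa form a forest in the bipartite graph of rows and columns. If it meets $i$ rows and $j$ columns, it has at most $i+j-1$ taxa.

Its subtrees branch at $i-1$ nodes above the rows and at $j-1$ nodes above the columns. There are $p-1$ nodes of the first kind and at most $q-k$ of the second. Allowing for the root of $T(k)$, these blocks contribute at most $p+q-k$.

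If $q=k$, this is at most $\min\{n/k,\sqrt n\}+1\le2D+1$. Otherwise $k<\sqrt n$, and it is at most $2\sqrt n+2\le4D+2$. The result follows from (5). ∎

**Theorem 4.3.** For all $n\ge3$ and $k\ge0$, we have $\Delta^{\rm Tail}_k(n)\le n+2k+5$ and
$$\Delta^{\rm Tail}_k(n)=n+2k+6-\Theta\Big(\frac n{k+\sqrt n}+\max\{0,2k-n\}\Big).$$

*Proof.* By Lemma 2.3 and Proposition 4.1 for $n-1$ taxa, any two networks have distance at most $n+2k+5-\gamma$, where $\gamma\ge0$ and $\gamma+1=\Omega(D+\delta)$. Here we use that replacing $n$ by $n-1$ does not decrease $\delta$ and changes $D$ by a bounded factor.

For $k<n$, the lower bound follows from Proposition 4.2, since $D+\delta$ is bounded away from zero. For $k\ge n$ it is trivial, since $n+2k\le3\delta$. ∎

### 4.2 The diameter of rSPR moves

When heads may move too, we can keep more of the two networks intact.

**Definition 4.4.** A *frame* is an acyclic digraph $G$ without parallel edges in which some ends of edges are *loose*, at most one per edge. Its edges have *levels*, which do not increase along directed paths. Write $e(u)$ for the edge with loose end $u$.

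A network is *built on* $G$ if it arises by attaching each loose end $u$ to a new node subdividing an edge $h(u)$, its *host*. The host must have a higher level than $e(u)$ if $u$ is a tail, and a lower level if $u$ is a head. The new nodes are called *loose*, and the other nodes are called *fixed*.

Attachments that respect the levels never create directed cycles.

**Lemma 4.5.** All networks in the $k$-th tier on $n$ taxa are built on one frame with $n+\lceil3k/2\rceil-1$ loose ends. In this frame, the edges entering taxa have lower levels than all edges with loose heads.

*Proof.* We cover the edges of a network by edge-disjoint directed paths, using two operations.

- To *climb* from an edge, cover it and continue upwards through reticulations and through tree nodes whose other outgoing edge is covered. Stop at the root or at any other tree node.
- To *descend* from an edge, cover it and follow uncovered edges downwards for as long as possible.

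First climb from the pendant edge of each taxon, in a fixed order. Then, while some tree node has two uncovered outgoing edges, take a lowest one and call it a *fork*. Descend from each of its outgoing edges, and climb from its incoming edge. Finally, descend from the root edge if it is uncovered.

After each path, all edges below a covered edge are covered. Also, apart from the current fork, every non-root node with all outgoing edges covered has a covered incoming edge. So a descent ends at a reticulation that is interior to an earlier path. Each reticulation ends exactly one descent. A climb that does not reach the root stops at a tree node that is interior to a later path. A path containing the root edge is the last one.

There are therefore $k$ descents and $\lfloor k/2\rfloor$ forks, and there is a descent from the root exactly when $k$ is odd. Make the $i$-th path an edge of level $i$. Keep its ends at taxa, at forks and at the root, and make its other ends loose. The resulting frame depends only on the taxa and on $k$. It has $k$ loose heads and $n+\lfloor k/2\rfloor$ climbs, one of which reaches the root if $k$ is even. This gives the stated count. ∎

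Extend this frame to the networks $N^+$ by adding a new root edge of highest level and a pendant edge of lowest level for $z$.

**Lemma 4.6.** If $N,N'$ are in the $k$-th tier on $n\ge2$ taxa, then $d_{\rm rSPR}(N^+,N'^+)\le n+\lceil3k/2\rceil-1$.

*Proof.* We maintain a frame $G$ and two networks $M,M'$ built on it, with hosts $h,h'$. Initially they are $N^+$ and $N'^+$. If $h(u)=h'(u)$, we can *fix* $u$ by attaching it in $G$, both parts of the host keeping their level. We show that $j$ ends can always be fixed using at most $j$ moves, for some $j\ge1$, while $G$ remains a frame. When no loose end is left, $M=M'$.

We use the symmetry between $M$ and $M'$, and the duality between heads and tails obtained by reversing all edges and levels. The *end edge* of $u$ is the edge of $M$ of which $u$ is an end. There are three possible obstacles.

- A head $u$ is *closing in $M$* if $e(u)$ and $h(u)$ have the same tail. This is exactly when fixing $u$ on $h(u)$ would give $G$ parallel edges.
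- An end $u$ is *blocked* if it is attached in $M$ at the middle of a triangle $(a,b,c)$ with the path $a,b,c$ on $h(u)$. This is exactly when detaching $u$ creates parallel edges.
- A head $u$ is *obstructed by* a loose tail $v$ if $h'(u)=e(v)$, nothing is attached to $e(v)$ in $M$, and $v$ is attached at the tail of the end edge of $u$.

The dual definitions apply to tails.

*Claim A. If $h(u)\ne h'(u)$ and $u$ is not blocked, not obstructed and not closing in $M'$, then $u$ can be fixed after one move.*

Let $u$ be a head. Move it to the last edge of the path representing $h'(u)$ in $M$. Parallel edges would require this edge and the end edge of $u$ to have the same tail. If that node is fixed, then $u$ is closing in $M'$. If it is loose, it is the attachment of the tail of $h'(u)$, because $e(u)$ has only one loose end. Then $u$ is obstructed. This proves the claim.

*Claim B. Let a head $s$ be blocked by $(a,b,c)$. If $c$ is loose, then the head attached there is not blocked. Otherwise, after possibly changing how $M$ is built on $G$, the tail of $(a,b)$ is a loose end that is closing in $M$ and not blocked. The change affects only the host of $s$.*

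If $c$ is loose, it is not the middle of a triangle, since neither $a$ nor $b$ has a child outside $\{b,c\}$. If $c$ is fixed, then $a$ is loose, since $G$ has no parallel edges. The tail $w$ attached at $a$ is then closing. If its end edge is $(a,c)$, exchange the roles of the two paths from $a$ to $c$. This transfers $s$ from $h(w)$ to $e(w)$, which has a lower level, and so is permitted. Now $w$ is not blocked, because the parents of $c$ are $a$ and $b$. This proves the claim.

We distinguish three cases.

**1. Some end $u$ has the same host $f$ in both networks.** If $u$ is not closing, fix it. Otherwise, let $u$ be a head, and let $t$ be the common tail of $e(u)$ and $f$. As $M'$ has no parallel edges, some end $s$ is attached in $M'$ to $e(u)$, or to $f$ above $u$. In $M$, move $s$ to the first edge of the path representing that host, and then fix both $s$ and $u$.

This attachment creates no parallel edges, in $M$ or in $G$. If $s$ is a head, they would require $e(s)$ to start at $t$, which the levels exclude. If $s$ is a tail, they would require $e(s)$ to end at a node that is currently loose, whereas its head is fixed.

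It remains to deal with the possibility that $s$ is blocked by some $(a,b,c)$. If $u$ is attached at $c$, then $a=t$. Regrafting $s$ then subdivides one of the two parallel edges, so the move is allowed. Otherwise, Claim B or its dual gives an unblocked end $w\ne u$ at $a$ or $c$, and we first spend one move on $w$.

- If $w$ is a head, move it to the pendant edge of a taxon that is not a child of $b$ or $c$. There is one, since $M$ has at least three taxa.
- If $w$ is a tail, move it to the root edge of $M$. Here $a$ is not the child of the root, since the root edge of $G$ carries only tails and always ends in a tree node.

This move respects the levels, creates no parallel edges, and unblocks $s$. Altogether, two ends are fixed with at most two moves.

**2. Every end has different hosts, and some end $u$ is closing.** Say that $u$ is a head and is closing in $M$. It is then not closing in $M'$. Put $f=h(u)$, and let $t$ be the common tail of $f$ and $e(u)$.

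Suppose that $u$ is blocked by $(a,b,c)$, with $c$ loose. We have $a\ne t$, since otherwise $c$ would lie on $e(u)$, above $b$. So $(a,c)$ is the end edge of a loose tail, and the head $w$ attached at $c$ is the head of $f$. By Claim B, $w$ is not blocked. It is not obstructed, because its end edge starts at a reticulation. It is not closing in $M'$, because $e(u)$ has a higher level than $f$. Thus Claim A applies to $w$.

If $u$ is blocked and $c$ is fixed, Claim B provides an unblocked closing end. Either Case 1 now applies, or we continue with that end in place of $u$.

By duality and Claim A, we may now assume that the closing head $u$ is unblocked and is obstructed by some $v$. We move both $u$ and $v$ to their hosts in $M'$. They can then be fixed, since $u$ is not closing in $M'$ and $h'(v)\ne h(v)=e(u)$.

To find the two moves, delete the end edge of $u$ from $M$ and suppress its endpoints. Call the result $K$. Write $K(\varepsilon,\alpha)$ for the digraph obtained by adding an edge from a new node on $\varepsilon$ to a new node on $\alpha$. Then $M=K(\varepsilon,\alpha)$ and our target is $K(\beta,\varepsilon)$, for some edges $\alpha,\beta\ne\varepsilon$ of $K$. Since $u$ is not blocked, every pair of parallel edges in $K$ contains $\varepsilon$. So the target is a network. We reach it in one of three ways.

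- If $\alpha$ and $\varepsilon$ have the same tail, then $K(\alpha,\varepsilon)$ is a network. It arises from $M$ by moving the head of the upper half of $\alpha$ to the lower half of $\varepsilon$. One tail move then gives the target.
- If $\beta$ and $\varepsilon$ have the same head, proceed dually through $K(\varepsilon,\beta)$.
- Otherwise, move $v$ and then $u$. The first move replaces $\varepsilon$ by an edge from its tail to a node on $\alpha$ and an edge from a node on $\beta$ to its head. This respects the levels and creates no parallel edges.

**3. Every end has different hosts, and no end is closing.** Suppose that some end is blocked, say a head, by $(a,b,c)$. By Claim B, $c$ is loose and the head $w$ attached there is not blocked. It could be obstructed only by a tail attached at $a$, whose edge would then be both $h'(w)$ and $h(w)$. So Claim A applies to $w$.

If no end is blocked, take any end $u$. If $u$ is obstructed by $v$, then nothing is attached to $e(v)$, so $v$ is not obstructed. Claim A applies to $u$ or to $v$. ∎

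**Lemma 4.7.** For $n\geq 3$, we have $\Delta^{\rm rSPR}_k(n)\ge n+k-O(\sqrt{n+k})$.

*Proof.* For $k\le1$, this is the bound $n-O(\sqrt n)$ of Janssen et al. (2018), so let $k\ge2$.

Regard networks as topological spaces with directed edges. If $d$ moves turn $N$ into $N'$, then deleting some $d'\le d$ edges of $N$, but no nodes, leaves a graph $H$ that embeds in $N'$, preserving directions and taxa. Indeed, at each move it suffices to delete the edge of $H$, if any, whose image contains the detached end. If $H$ has $c$ components and cycle rank $r$, then $d\ge d'=k-1+c-r$.

Let $T,T'$ be the two trees given by Proposition 4.2 for $k=0$. A *diamond* has edges $(a,b),(a,x),(b,x),(b,y),(x,y)$. Let $N$ be a chain of $\lfloor k/2\rfloor$ diamonds above $T$, with one extra edge inserted in the first diamond if $k$ is odd.

Let $N'$ consist of a path from the root through $t_1,\dots,t_k,r_1,\dots,r_k$ to $T'$, together with chords $(t_i,r_{\pi(i)})$. Here $\pi(i)$ is the position of $i$ when $1,\dots,k$ are sorted first by the residue of $i-1$ modulo $\lceil\sqrt k\rceil$ and then by size. Each residue class has at least $\sqrt k-2$ elements, so
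$$|i-j|+|\pi(i)-\pi(j)|\ge\sqrt k-3\qquad(i\ne j).$$

The components of $H$ partition the taxa into blocks that span disjoint subtrees of the same shape in $T$ and $T'$. The grid argument in Proposition 4.2 gives $c\ge n-2\sqrt n$.

Every cycle of a diamond consists of two directed paths with common ends. Such a cycle in $N'$ either contains $(t_k,r_1)$, or contains two chords and the two path segments between them. In the second case, it has at least $\sqrt k-3$ nodes. So only $O(\sqrt k)$ diamonds retain a cycle in $H$, and $r=O(\sqrt k)$. ∎

Lemmas 2.3, 4.6 and 4.7 give the following result.

**Theorem 4.8.** For all $n\ge3$ and $k\ge0$,
$$n+k-O(\sqrt{n+k})\le\Delta^{\rm rSPR}_k(n)\le n+\lceil3k/2\rceil+3 .$$

### 4.3 The diameter of SPR moves

An SPR move relocates one end of an edge in an unrooted binary network. Janssen et al. (2018, Section 4.4) proved two facts about these moves. Every unrooted network in the $k$-th tier is at most $k/3$ SPR moves away from one that can be rooted at any chosen leaf. Moreover, every rSPR move induces an SPR move of the underlying unrooted network. Rooting two such networks at the same leaf and applying Theorem 4.8 gives:

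**Corollary 4.9.** For unrooted networks with $n\ge4$ leaves, $\Delta^{\rm SPR}_k(n)\le n+\frac{13}{6}k+3$.

## 5 Discussion

For $k\le n/2$, the worst case costs essentially one tail move per taxon and two per reticulation. Theorem 4.8 shows that head moves reduce this cost to at most one and a half per reticulation. So, although they are not needed for connectivity, they shorten the diameter by at least $k/2-O(\sqrt n)$ in this range.

The threshold $k=n/2$ reflects the ban on parallel edges. In the extremal pair of Proposition 4.2, one network needs a taxon inside each of $k$ triangles, and the other needs $k$ different taxa below its reticulations. Proposition 4.1 shows that once there are too few taxa for both, every pair of networks admits a proportional saving.

Two constants remain open. For $k>n/2$, we have determined the order of $n+2k+6-\Delta^{\rm Tail}_k(n)$, but not its coefficient, and the constant in our upper bound is far from optimal. For rSPR moves, the coefficient of $k$ lies between $1$ and $3/2$, and we do not know its value.
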